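\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}

\newcommand{\tq}{\ge_T}
\newcommand{\te}{=_T}
\newcommand{\omom}{\omega^\omega}
\newcommand{\seq}{\mathbf{seq}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\ran}{ran}

\title{The Shape of Generating Families\\ in Uncountable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{sequential structure} of a separable metrizable space $M$ is a relation whose cofinal sets are the families of convergent sequences that generate the topology of $M$. Feng and Gartside listed its possible Tukey types, and asked whether the listed types are distinct when $|M|$ is uncountable of countable cofinality.

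It is shown, in ZFC, that they are not, at any such cardinal. The type of an uncountable $M$ depends only on its cardinality and its number of complete accumulation points, and these types are well-ordered. At an uncountable $\aleph_\alpha<\cc$ of countable cofinality, either they form a chain of length $\omega+\alpha+1$ or there is just one. The first alternative holds if $\cof([\theta]^{\le\omega})<\aleph_\alpha$ for all $\theta<\aleph_\alpha$, and the converse is true when $\bb\ge\aleph_4$. Modulo large cardinals, both alternatives are consistent at $\aleph_{\omega+\omega}$. Further, the $k$-structure of $M$ is Tukey above $\omom$ exactly when $M$ is not Menger.
\end{abstract}

\section{Introduction}

Van Douwen \cite{vD} studied how many compact sets are needed to generate the topology of a separable metrizable space $M$. In \cite{FG} Feng and Gartside replaced this cardinal by a relation, the $k$-structure $\mathbf{k}(M)$, and introduced its companion for convergent sequences, the sequential structure $\seq(M)$. In both, a challenge is a non-closed set $F\subseteq M$, and it is answered by $K$ if $F\cap K$ is not closed in $K$. For $\mathbf{k}(M)$ the responses $K$ are the compact sets, and for $\seq(M)$ they are the infinite convergent sequences with their limits. Our aim is to decide when two sequential structures are comparable in the Tukey order.

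The structure theorem of \cite{FG} (Theorem~4.12 there) ranks the collection $\seq(\mathcal{M})$ of all types of sequential structures by the cardinality, $\kappa=\aleph_\alpha$, of the space. It settles the countable spaces, and shows that there is one type when $\kappa$ has uncountable cofinality. The remaining cardinals, uncountable but of countable cofinality, we call \emph{$\omega$-singular}. For these the theorem supplies a list of candidates. Let $M_\kappa$ be the set of \emph{complete accumulation points} of $M$, those points all of whose neighborhoods have size $\kappa=|M|$. They come in two kinds, described by relations $P(\kappa)$ and $Q(\kappa)$ (see Section~\ref{ss:special}), and the list is indexed by the number of points of each kind. This gives a two-dimensional poset $\Delta$, followed by a chain. Question~4.13 of \cite{FG} asks whether the candidates are all different, and Lemma~4.14 there separates those on the chain when $\kappa=\aleph_\omega$ and $\bb<\aleph_\omega$. Gartside and Gilton \cite{GG} have since computed the cofinality of $\seq(M)$ from $\bb$ and the covering numbers $\cov(\theta)=\cof([\theta]^{\le\omega},\subseteq)$. That cofinality takes at most two values at each cardinality, and so does not settle the question.

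We answer the question negatively, in ZFC and at every $\omega$-singular cardinal. The reason is that the two kinds of point cannot be told apart: $P(\kappa)\te Q(\kappa)$ (Theorem~\ref{th:PQ}). So the poset $\Delta$ occurs only among countable spaces, and \emph{the types of uncountable spaces are well-ordered}. More precisely (Theorem~\ref{th:structure}), for each $\omega$-singular $\kappa=\aleph_\alpha<\cc$ exactly one of the following holds.
\begin{itemize}
\item[(I)] For $M$ and $N$ of size $\kappa$, we have $\seq(M)\le_T\seq(N)$ if and only if $|M_\kappa|\le|N_\kappa|$. The types form a chain of length $\omega+\alpha+1$.
\item[(II)] All spaces of size $\kappa$ have the same type.
\end{itemize}

Which alternative holds is a matter of covering numbers (Theorem~\ref{th:absorbed}). If $\cov(\theta)<\kappa$ for every $\theta<\kappa$, then (I) holds. This applies to $\aleph_\omega$ whatever the value of $\bb$, and to every $\kappa$ if $0^\#$ does not exist. If instead $\cov(\theta)\ge\kappa$ for some $\theta<\kappa$, then (II) holds, with one possible exception which we leave open. The exception requires, among other things, that $\bb\le\aleph_3$ and that approachability fails at $\cov(\kappa)$. It follows that the number of types at $\aleph_{\omega+\omega}$ is independent of ZFC, modulo large cardinals.

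In Section~\ref{s:k} we also remove the consistency hypothesis from the description in \cite{FG} of the initial $k$-structures. There a space whose $k$-structure is strictly above $(\omom,\le_\infty)\times\omega$ and incomparable with $\omom$ is obtained from $\bb<\dd$, and the existence of ZFC examples is left open. We show that every Menger space which is not $\sigma$-compact is an example.

\section{Preliminaries}

\subsection{Relations and Morphisms}

Our notation follows \cite{FG}. A relation $\bA=(A_-,A_+,A)$ has a domain $A_-$ of \emph{challenges} and a set $A_+$ of \emph{responses}. A set $U\subseteq A_-$ is \emph{bounded} if there is one $y\in A_+$ with $xAy$ for all $x\in U$. We have $\bA\tq\bB$ exactly when there is a map $\psi:B_-\to A_-$ under which preimages of bounded sets are bounded \cite[Lemma~2.4]{FG}. More generally, say that $\bA$ \emph{controls} a family $\F\subseteq B_-$ if there is such a map defined on $\F$. Any relation Tukey above $\bA$ then controls $\F$ as well.

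Products of relations are taken coordinatewise, and the sum $\sum_i\bA_i$ is the disjoint union. We write $\lambda\cdot\bA$ for the sum of $\lambda$ copies of $\bA$, which in \cite{FG} is $\bA\times(\lambda,=)$. A sum goes up in the Tukey order when its terms do, or when terms are added.

\begin{lem}\label{l:sums}\

(1) $\sum_{i\in I}\bA_i\tq\bB$ if and only if $B_-=\bigcup_{i\in I}\F_i$, where $\bA_i$ controls $\F_i$.

(2) Suppose $\sum_{i\in I}\bA_i\tq\sum_{j\in J}\bB_j$, and in each $\bA_i$ any two challenges have a common bound. Then there are pairwise disjoint sets $I_j\subseteq I$ such that $\sum_{i\in I_j}\bA_i\tq\bB_j$.
\end{lem}
\begin{proof}
The bounded sets of a sum are the bounded sets of its terms, and (1) follows. For (2), take a witnessing map $\psi$, and let $I_j$ consist of those $i$ such that $\psi$ sends some challenge of $\bB_j$ into $\bA_i$. Two challenges from different $\bB_j$ form an unbounded set, so they cannot be sent into the same $\bA_i$.
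\end{proof}

\subsection{Some Special Relations}\label{ss:special}

Let $(Z_n)_n$ be a sequence of non-empty sets. The challenges and responses of the relation $R(Z_n)$ are the sequences $F=(F_n)_n$ of finite sets $F_n\subseteq Z_n$, infinitely many of them non-empty. Here $G$ answers $F$ if $F_n\cap G_n\ne\emptyset$ for infinitely many $n$. The \emph{support} of $F$ is $\bigcup_nF_n$. Any two challenges are bounded by their termwise union.

For infinite $\theta$, let $P(\theta)$ be $R(Z_n)$ with every $Z_n=\theta$. For $\omega$-singular $\kappa$, fix uncountable cardinals $\kappa_n$ strictly increasing to $\kappa$, and put
\[Q(\kappa)=R(\kappa_n),\qquad S(\kappa)=\sum_n\kappa_n\cdot P(\kappa_n).\]

By \cite[Lemmas~2.10 and~2.13]{FG}, $P(\omega)\te(\omom,\le_\infty)$, where $f\le_\infty g$ means that $f(n)\le g(n)$ infinitely often. So the domain of $P(\omega)$ is a union of $\bb$ bounded sets, and every set of fewer than $\dd$ challenges of $P(\omega)$ is bounded. We regard $[\theta]^{\le\omega}$ as a relation under $\subseteq$. Recall (see \cite[Section~2.2]{GG}) that $\cov(\aleph_n)=\aleph_n$ for $1\le n<\omega$, that $\cov(\kappa)>\kappa$ for $\omega$-singular $\kappa$, and that ccc forcing does not change covering numbers.

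\begin{lem}\label{l:mono}
If $|Z_n|\le|Z'_{k_n}|$ for all $n$, where $(k_n)_n$ is strictly increasing, then $R(Z'_n)\tq R(Z_n)$. In particular, for $\omega$-singular $\kappa$ we have $P(\kappa)\tq Q(\kappa)$, and $Q(\kappa)\tq R(Z_n)$ whenever every $Z_n$ has size less than $\kappa$.
\end{lem}
\begin{proof}
We may assume $Z_n\subseteq Z'_{k_n}$. Let $\psi(F)$ have $F_n$ in position $k_n$, and be empty elsewhere. If $G$ answers $\psi(F)$, then $F$ is answered by any response which termwise contains $(G_{k_n}\cap Z_n)_n$.
\end{proof}

\begin{lem}\label{l:S}
For $\omega$-singular $\kappa$ we have $S(\kappa)\te\kappa\cdot S(\kappa)\te\sum_n\kappa\cdot P(\kappa_n)$.
\end{lem}
\begin{proof}
Only $S(\kappa)\tq\sum_n\kappa\cdot P(\kappa_n)$ needs proof. Assign the $\xi$th copy of $P(\kappa_n)$ to the least $m\ge n$ with $\xi<\kappa_m$. At most $\kappa_m$ copies are assigned to $m$, and each is Tukey below $P(\kappa_m)$.
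\end{proof}

\begin{lem}\label{l:union}
Let $\F$ be a family of challenges of $P(\theta)$ whose supports all lie in one countable set $C$. If $\F$ is a union of fewer than $\bb$ bounded families, then $\F$ is bounded.
\end{lem}
\begin{proof}
We may assume $C=\{\xi_k:k\in\omega\}\subseteq\theta$. Let the $G^i$ be the bounds, and choose $g_i\in\omom$ with $G^i_n\cap C\subseteq\{\xi_k:k\le g_i(n)\}$. If $g$ eventually dominates every $g_i$, then $G_n=\{\xi_k:k\le g(n)\}$ defines a bound for $\F$.
\end{proof}

The next lemma lets us attach a countable label to each challenge. It codes a countable set by its finite approximations, as does Brian's proof, presented in \cite[Section~2.3]{GG}, that sampling and covering numbers agree.

\begin{lem}\label{l:label}
Let $\bA$ be $P(\theta)$ with $\theta$ infinite, or $Q(\theta)$ with $\theta$ $\omega$-singular. Then $\bA\tq\bA\times[\theta]^{\le\omega}$. In particular, $\bA\tq[\theta]^{\le\omega}$.
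\end{lem}
\begin{proof}
In both cases $\bA=R(\theta_n)$, where the $\theta_n$ are infinite and non-decreasing, with union $\theta$. So $\bA$ is isomorphic to $R(\theta_n\times[\theta_n]^{<\omega})$. Write each $a\in[\theta]^{\le\omega}$ as an increasing union of finite sets $a^n\subseteq\theta_n$, and put $\psi(F,a)=(F_n\times\{a^n\})_n$. Given a response $G$, let $G'_n$ be the set of first coordinates of members of $G_n$, and let $c$ be the union of the second coordinates of all members of all $G_n$. Then $c$ is countable. If $G$ answers $\psi(F,a)$, then $G'$ answers $F$, and $a^n\subseteq c$ for infinitely many $n$, so $a\subseteq c$.
\end{proof}

\subsection{Sparse Families}\label{ss:sparse}

Our labels will come from sparse families. An indexed family $(a_i)_{i<\lambda}$ of countable sets, said to have \emph{size} $\lambda$, is \emph{$\nu$-sparse} if each countable set contains $a_i$ for fewer than $\nu$ indices $i$. By \emph{sparse} we mean $\aleph_1$-sparse. Such families are usually obtained from Shelah's PCF scales \cite{Sh}; in this way Kojman, Milovich and Spadaro \cite{KMS} found a cofinal $\aleph_4$-sparse family in $[\aleph_\omega]^\omega$. We need labels at arbitrary cardinals, without assuming that covering numbers are computed by scales, so we prove what is required in full. Only Proposition~\ref{pr:sparse} and the notion of approachability are used later.

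Let $\HH=(H(\Psi),\in,\lhd)$, where $\Psi$ is a sufficiently large regular cardinal and $\lhd$ is a well-order. A model $K\prec\HH$ is \emph{presentable} if it is the union of a continuous increasing chain $(K_i)_{i<\omega_1}$ of countable elementary submodels with $K_i\in K_{i+1}$. Any $\aleph_1$ elements of $\HH$ lie in some presentable model. Call a regular cardinal $\lambda>\omega_1$ \emph{approachable} if there are countable sets $(z_\beta)_{\beta<\lambda}$ and a club $E\subseteq\lambda$ such that every $\delta\in E$ of cofinality $\omega_1$ has a cofinal subset of order type $\omega_1$ whose proper initial segments all lie in $\{z_\beta:\beta<\delta\}$. In standard notation, this says $S^\lambda_{\omega_1}\in I[\lambda]$. We use three theorems of Shelah.

\begin{itemize}
\item[(S1)] (See \cite[Sections~3 and~5]{AM}.) Let $A$ be a non-empty countable set of regular cardinals above $\omega_1$. The set $\pcf A$ of cofinalities of ultraproducts of $A$ has a maximum. There is a set $\mathcal{D}(A)\subseteq\prod A$, definable in $\HH$ from $A$ and of size at most $\max\pcf A$, which contains the function $\tau\mapsto\sup(K\cap\tau)$ for every presentable $K$ with $A\in K$. (Take the pointwise maxima of finitely many terms from the $\lhd$-least system of minimally obedient universal sequences for $A$.)
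\item[(S2)] (Club guessing; see \cite[Section~2]{AM}.) There are clubs $E_\eta\subseteq\eta$ of order type $\omega_1$, for $\eta<\omega_3$ of cofinality $\omega_1$, such that every club of $\omega_3$ contains some $E_\eta$.
\item[(S3)] (See \cite[Section~3]{E1}.) If $\rho>\omega_1$ is regular, then $\rho^+$ is approachable.
\end{itemize}

For $N\prec\HH$, a set is \emph{covered} by $N$ if it is contained in a countable member of $N$. It is \emph{locally covered} by $N$ if all its countable subsets are covered by $N$. The locally covered sets are closed under subsets, finite unions, finite products, and images by functions definable in $\HH$ from parameters in $N$. The shrinking procedure in the next proof is adapted from Shelah's cov versus pp argument, in the form given by Eisworth \cite{E2}.

\begin{lem}\label{l:local}
Let $\chi$ be regular, and suppose $\max\pcf A<\chi$ for every non-empty countable set $A$ of regular cardinals in $(\omega_1,\chi)$. Let $N\prec\HH$, with $\chi\in N$ and $\omega_1<N\cap\chi\in\chi$. Suppose $|X|=\aleph_1$, and we are given sets $Z_x$ such that
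\[(\ast)\qquad x\in Z_x\ \text{ and }\ |Z_x|<\chi\ \text{ for all }x\in X,\ \text{ and }\ \{Z_x:x\in X\}\text{ is locally covered by }N.\]
Then some uncountable subset of $X$ is locally covered by $N$.
\end{lem}
\begin{proof}
We first find sets $Z'_x$, again satisfying $(\ast)$, such that $|Z'_x|<|Z_x|$ if $Z_x$ is infinite, and $Z'_x=Z_x$ if $Z_x$ is finite.

For an infinite set $Z$, let $(Z[\epsilon])_{\epsilon<\cof|Z|}$ be the $\lhd$-least increasing sequence of sets of size less than $|Z|$ with union $Z$. For each $x$ with $Z_x$ infinite, put $\tau_x=\cof|Z_x|$, and pick $\zeta_x<\tau_x$ with $x\in Z_x[\zeta_x]$. The set $A$ of those $\tau_x$ which exceed $\omega_1$ is locally covered by $N$, and has size at most $\aleph_1$. So there are countable sets $A_i\in N$, for $i<\omega_1$, consisting of regular cardinals in $(\omega_1,\chi)$, such that each countable subset of $A$ lies in some $A_i$.

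Take a presentable $K$ having every $A_i$ and every $\zeta_x$ as an element, and set $h(\tau)=\sup(K\cap\tau)$. For non-empty $A_i$, the set $\mathcal{D}(A_i)$ from (S1) belongs to $N$ and has size less than $\chi$, so it is a subset of $N$. Hence $h{\restriction}A_i\in N$ for every $i$, and $h[A]$ is locally covered by $N$. So is $\omega_1$, since $\omega_1\subseteq N$. Put $\epsilon_x=h(\tau_x)$ if $\tau_x>\omega_1$, and $\epsilon_x=\zeta_x$ otherwise. Then $\zeta_x\le\epsilon_x<\tau_x$, and every $\epsilon_x$ lies in the locally covered set $h[A]\cup\omega_1$. Therefore the sets $Z'_x=Z_x[\epsilon_x]$ are as required.

Iterating, we get sets $Z^n_x$, for $n\in\omega$, satisfying $(\ast)$ for each $n$. Cardinals cannot decrease forever, so for some $n$ the set $Y=\{x\in X:Z^n_x\text{ is finite}\}$ is uncountable. Given a countable $Y_0\subseteq Y$, take a countable $z\in N$ containing $\{Z^n_x:x\in Y_0\}$. The union of the finite members of $z$ is a countable member of $N$ which contains $Y_0$.
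\end{proof}

\begin{prop}\label{pr:sparse}
Let $\theta$ be uncountable and $\lambda\le\cov(\theta)$.

(1) If $\lambda<\cov(\theta)$, or $\lambda$ is singular, or $\lambda$ is approachable, then $[\theta]^{\le\omega}$ has a sparse family of size $\lambda$.

(2) In every case $[\theta]^{\le\omega}$ has an $\aleph_4$-sparse family of size $\lambda$.
\end{prop}
\begin{proof}
We use induction on $\lambda$, so there are sparse families of every smaller size. If $\lambda\le\theta$, take singletons. If $\lambda$ is singular, partition it into sets $I_j$ of smaller size, for $j<\cof\lambda$. Take sparse families $(u_j)_{j<\cof\lambda}$ and $(v^j_i)_{i\in I_j}$, and put $a_i=u_j\cup v^j_i$ for $i\in I_j$. This family is sparse.

So suppose $\lambda>\theta$ is regular. Then $\cov(\theta)>\theta$, and hence $\theta\ge\aleph_\omega$. Let $\chi=\lambda^+$ if $\lambda<\cov(\theta)$, and $\chi=\lambda$ otherwise. Either way $\chi\le\cov(\theta)$. Fix a continuous increasing chain $(N_\alpha)_{\alpha<\lambda}$ of elementary submodels of $\HH$ such that
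\[\theta,\lambda,\chi\in N_0,\qquad|N_\alpha|<\chi,\qquad N_\alpha\cap\chi\in\chi,\qquad(N_\beta)_{\beta\le\alpha}\in N_{\alpha+1}.\]
Note that $\theta\subseteq N_0$ and $\alpha\subseteq N_\alpha$. Call $\delta<\lambda$ \emph{good} if it has a cofinal subset $C$, of order type $\omega_1$, which is locally covered by $N_\delta$.

\medskip
\noindent\textbf{Claim:} There are $a_\alpha\in[\theta]^{\le\omega}$, for $\alpha<\lambda$, such that $\bigcup_{\alpha\in X}a_\alpha$ is uncountable whenever $X$ is a cofinal subset of a good $\delta$.

\smallskip
It is enough to consider $X$ of order type $\omega_1$. In both cases below, $C$ witnesses that $\delta$ is good.

\smallskip
\noindent\textbf{Case 1:} For some countable set $A$ of regular cardinals in $(\omega_1,\chi)$, and some ultrafilter $U$ on $A$, the order $\prod A/U$ has cofinality at least $\chi$.

This is the usual scale argument. As $U$ is non-principal we may assume $\lambda\notin A$, so that $\mu=\sup A<\lambda$. By elementarity take $A,U\in N_0$. Let $f_\alpha$ be the $\lhd$-least member of $\prod A$ which is $<_U$-above every member of $N_\alpha\cap\prod A$. Then $(f_\beta)_{\beta\le\alpha}\in N_{\alpha+1}$, and the $f_\alpha$ are $<_U$-increasing. Take a sparse family $(u_\xi)_{\xi<\mu}$ in $[\theta]^{\le\omega}$, and put $a_\alpha=\bigcup\{u_\xi:\xi\in\ran f_\alpha\}$.

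Suppose $\bigcup_{\alpha\in X}a_\alpha$ is countable. Then so is $c=\bigcup_{\alpha\in X}\ran f_\alpha$. For $\beta<\delta$, let $g_\beta$ be the pointwise supremum of $\{f_\gamma:\gamma\in C\cap\beta\}$, and let
\[W_\beta=\{(\tau,\xi)\in A\times c:\xi\le g_\beta(\tau)\}.\]
These sets increase inside a countable set, and $\cof\delta=\omega_1$, so they are constant from some $\beta<\delta$ on. Take a countable $z\in N_\delta$ containing $C\cap\beta$. The supremum of $\{f_\gamma:\gamma\in z\cap\beta\}$ lies in $N_\delta\cap\prod A$ and bounds $g_\beta$. Hence $g_\beta<_Uf_\alpha$ for some $\alpha\in X$ above $\beta$. Pick $\gamma\in C$ above $\alpha$. For some $\tau$ we have $g_\beta(\tau)<f_\alpha(\tau)<f_\gamma(\tau)$. Then $(\tau,f_\alpha(\tau))\in W_{\gamma+1}\setminus W_\beta$, a contradiction.

\smallskip
\noindent\textbf{Case 2:} Otherwise.

Let $a_\alpha$ be the $\lhd$-least countable subset of $\theta$ which is not covered by $N_\alpha$. It exists because $|N_\alpha|<\cov(\theta)$, and $(a_\beta)_{\beta\le\alpha}\in N_{\alpha+1}$. Suppose $\bigcup_{\alpha\in X}a_\alpha$ is countable. Apply Lemma~\ref{l:local} to $N_\delta$, taking $Z_x$ to be the least ordinal in $C$ above $x$. We get an uncountable $Y\subseteq X$ which is locally covered by $N_\delta$. Choose $\beta<\delta$ with $\bigcup_{\alpha\in Y}a_\alpha=\bigcup_{\alpha\in Y\cap\beta}a_\alpha$, and a countable $z\in N_\delta$ containing $Y\cap\beta$. The countable set $\bigcup\{a_\gamma:\gamma\in z\cap\beta\}$ belongs to $N_\delta$, and so to $N_\alpha$ for some $\alpha\in Y$. But it contains $a_\alpha$, a contradiction. This proves the Claim.

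\medskip
\noindent\textbf{For (1):} If $\lambda<\cov(\theta)$ then $\lambda\subseteq N_0$. So every $\delta<\lambda$ of cofinality $\omega_1$ has a cofinal subset of order type $\omega_1$ which, with all its initial segments, is in $N_0$. Thus every such $\delta$ is good. Applying the Claim to the first $\omega_1$ members of an uncountable set of indices, we see that $(a_\alpha)_{\alpha<\lambda}$ is sparse. If $\lambda$ is approachable, take witnesses $(z_\beta)_{\beta<\lambda}$ and $E$ in $N_0$. Then every $\delta\in E$ of cofinality $\omega_1$ is good, and $(a_\alpha)_{\alpha\in E}$ is sparse.

\smallskip
\noindent\textbf{For (2):} Let $X\subseteq\lambda$ have order type $\omega_4$, and let $\sigma=\sup X<\lambda$. By the Claim, it suffices to find a good $\delta$ in which $X\cap\delta$ is cofinal. We follow Shelah's construction of approachable points. Take the sequence from (S2) in $N_0$. Since $\cof\sigma=\omega_4$, there is a continuous strictly increasing sequence $(\xi_i)_{i\le\omega_3}$ below $\sigma$ such that $X$ meets every interval $(\xi_i,\xi_{i+1})$ and, for all $\eta$ and all $i<\omega_3$,
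\[\text{if }\{\xi_j:j\in E_\eta\cap i\}\text{ is covered by }N_\sigma\text{, then it is covered by }N_{\xi_{i+1}}.\]
There is a continuous strictly increasing cofinal map $e:\omega_3\to\xi_{\omega_3}$ in $N_\sigma$. The club $\{j:e(j)=\xi_j\}$ contains some $E_\eta$. For $i<\eta$, the set $\{\xi_j:j\in E_\eta\cap i\}=e[E_\eta\cap i]$ is a countable member of $N_\sigma$, so it is covered by $N_{\xi_\eta}$. Hence $\delta=\xi_\eta$ is good, with $C=\{\xi_j:j\in E_\eta\}$, and $X\cap\delta$ is cofinal in $\delta$.
\end{proof}

\section{The Sequential Structure}\label{s:seq}

\subsection{General Results}

To show that a relation lies above $P(\kappa)$ we cut the domain of $P(\kappa)$ into pieces which the relation controls, and then use labels to glue the pieces together. There are two ways of cutting.

\begin{lem}\label{l:cut}
Let $\kappa$ be uncountable.

(1) The domain of $P(\kappa)$ is a union of $\cov(\kappa)$ families, each controlled by $P(\omega)$.

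(2) If $\kappa$ is $\omega$-singular, then it is also a union of $\bb$ families, each controlled by $Q(\kappa)$.
\end{lem}
\begin{proof}
For an infinite $W\subseteq\kappa$, the challenges with support in $W$ are controlled by $P(|W|)$. Letting $W$ run through a cofinal subset of $[\kappa]^\omega$ gives (1).

For (2), fix non-decreasing functions $b_i\in\omom$, for $i<\bb$, which form an unbounded set in the mod finite order. Let
\[\F_i=\{F:F_n\cap\kappa_{b_i(n)}\ne\emptyset\text{ for infinitely many }n\}.\]
The map $F\mapsto(F_n\cap\kappa_{b_i(n)})_n$ shows that $R(\kappa_{b_i(n)})$ controls $\F_i$. By Lemma~\ref{l:mono}, so does $Q(\kappa)$.

Suppose some challenge $F$ is in no $\F_i$. Choose $h\in\omom$ with $F_n\subseteq\kappa_{h(n)}$ for all $n$, and let $n^+$ be the least $m\ge n$ with $F_m\ne\emptyset$. For each $i$, and all large enough $n$, we have $b_i(n)\le b_i(n^+)<h(n^+)$. So $n\mapsto h(n^+)$ bounds the $b_i$, a contradiction.
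\end{proof}

\begin{lem}[Gluing]\label{l:glue}
Let $\bA$ be $P(\theta)$ or $Q(\theta)$, as in Lemma~\ref{l:label}. Suppose $[\theta]^{\le\omega}$ has a sparse family of size $\kappa$ and a $\bb$-sparse family of size $\lambda$. If $\bA$ controls each of the families $\F_i$, for $i<\lambda$, of challenges of $P(\kappa)$, then $\bA$ controls $\bigcup_{i<\lambda}\F_i$.
\end{lem}
\begin{proof}
Let $(u_\xi)_{\xi<\kappa}$ be sparse and $(a_i)_{i<\lambda}$ be $\bb$-sparse. We may assume the $\F_i$ are disjoint. Let $\psi_i$ witness that $\bA$ controls $\F_i$, and for $F\in\F_i$ put
\[\psi(F)=\Big(\psi_i(F),\ a_i\cup\bigcup\{u_\xi:\xi\text{ is in the support of }F\}\Big).\]
By Lemma~\ref{l:label}, it suffices to check that $\psi$ witnesses control by $\bA\times[\theta]^{\le\omega}$.

Fix a response $(G,c)$, and let $\F$ be the family of those $F$ for which it answers $\psi(F)$. The supports of members of $\F$ all lie in the countable set $\{\xi:u_\xi\subseteq c\}$. Each $\F\cap\F_i$ is bounded, since $G$ bounds its image under $\psi_i$. Finally, $\F\cap\F_i$ is empty unless $a_i\subseteq c$, which happens for fewer than $\bb$ indices. So $\F$ is bounded, by Lemma~\ref{l:union}.
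\end{proof}

\begin{thm}\label{th:PQ}
For every $\omega$-singular $\kappa$ we have $P(\kappa)\te Q(\kappa)$.
\end{thm}
\begin{proof}
By Lemma~\ref{l:mono} we have $P(\kappa)\tq Q(\kappa)\tq P(\omega)$. Let $\lambda=\min(\bb,\cov(\kappa))$. By Lemma~\ref{l:cut}, the domain of $P(\kappa)$ is a union of $\lambda$ families controlled by $Q(\kappa)$. The singletons form a sparse family of size $\kappa$ in $[\kappa]^{\le\omega}$. So Lemma~\ref{l:glue} yields $Q(\kappa)\tq P(\kappa)$, once we have a $\bb$-sparse family of size $\lambda$ in $[\kappa]^{\le\omega}$.

If $\lambda<\bb$, any family of size $\lambda$ will do. If $\lambda=\bb<\cov(\kappa)$, use Proposition~\ref{pr:sparse}(1). If $\lambda=\bb=\cov(\kappa)$, let $\{c_j:j<\lambda\}$ be cofinal in $[\kappa]^{\le\omega}$, and for $i<\lambda$ choose a countable $a_i\subseteq\kappa$ contained in no $c_j$ with $j\le i$. Every countable subset of $\kappa$ lies in some $c_j$, and then contains $a_i$ only for $i<j$.
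\end{proof}

The analogous statement at $\aleph_0$ is false: if the $Z_n$ are finite then $R(Z_n)$ is bounded, while $P(\omega)$ is not.

It remains to compare $P(\kappa)$ with $S(\kappa)$. Call an $\omega$-singular $\kappa$ \emph{absorbed} if $S(\kappa)\tq P(\kappa)$. As usual, $\cov(\kappa,\kappa,\aleph_1,2)$ denotes the least size of a family of subsets of $\kappa$, each of size less than $\kappa$, such that every countable subset of $\kappa$ lies in one of them.

\begin{thm}\label{th:absorbed}
Let $\kappa$ be $\omega$-singular.

(1) If $\cov(\theta)<\kappa$ for all $\theta<\kappa$, then $\kappa$ is not absorbed.

(2) Suppose $\cov(\theta)\ge\kappa$ for some $\theta<\kappa$. Then $\cov(\theta)=\cov(\kappa)$, and $\kappa$ is absorbed provided at least one of the following holds:

\quad (a) $\bb\ge\aleph_4$;

\quad (b) $\cov(\kappa)$ is singular or approachable;

\quad (c) $\cov(\kappa,\kappa,\aleph_1,2)<\cov(\kappa)$.
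\end{thm}
\begin{proof}
\textbf{For (1):} By Lemmas~\ref{l:cut}(1) and~\ref{l:sums}(1), we have $\cov(\kappa_n)\cdot P(\omega)\tq P(\kappa_n)$ for every $n$. So the hypothesis gives $\kappa\cdot P(\omega)\tq S(\kappa)$. If $\kappa$ were absorbed, then by Lemma~\ref{l:label} we would have $\kappa\cdot P(\omega)\tq[\kappa]^{\le\omega}$. Thus $[\kappa]^{\le\omega}$ would be a union of $\kappa$ families controlled by $P(\omega)$.

Let $\F$ be one of these families. If $\dd=\aleph_1$ then $\bb=\aleph_1$, so the domain of $P(\omega)$, and hence also $\F$, is a union of $\aleph_1$ bounded sets. If $\dd>\aleph_1$, then any $\aleph_1$ challenges of $P(\omega)$ are bounded. So any $\aleph_1$ members of $\F$ have countable union, and therefore $\bigcup\F$ is countable. In both cases we conclude that $[\kappa]^{\le\omega}$ is a union of $\kappa$ bounded sets. This contradicts $\cov(\kappa)>\kappa$.

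\smallskip
\noindent\textbf{For (2):} Here $\theta$ is uncountable and $\kappa$ is singular, so Proposition~\ref{pr:sparse}(1) gives a sparse family $(u_\xi)_{\xi<\kappa}$ in $[\theta]^{\le\omega}$. The map $a\mapsto\bigcup_{\xi\in a}u_\xi$ witnesses $[\theta]^{\le\omega}\tq[\kappa]^{\le\omega}$, and so $\cov(\theta)=\cov(\kappa)$.

Under (a) or (b), Proposition~\ref{pr:sparse} also gives a $\bb$-sparse family of size $\cov(\kappa)$ in $[\theta]^{\le\omega}$. Since $P(\theta)\tq P(\omega)$, Lemmas~\ref{l:cut}(1) and~\ref{l:glue} show that $P(\theta)\tq P(\kappa)$. As $S(\kappa)\tq P(\theta)$, the cardinal $\kappa$ is absorbed.

Under (c), let $\mathcal{W}$ be a family witnessing the value of $\cov(\kappa,\kappa,\aleph_1,2)$. By Proposition~\ref{pr:sparse}(1), there is a sparse family of size $|\mathcal{W}|$ in $[\theta]^{\le\omega}$. Let $\mathcal{G}_n$ consist of the challenges of $P(\kappa)$ whose support lies in some $W\in\mathcal{W}$ with $|W|\le\kappa_n$. If $\kappa_n\ge\theta$ then, by Lemma~\ref{l:glue}, $P(\kappa_n)$ controls $\mathcal{G}_n$. These $\mathcal{G}_n$ cover the domain of $P(\kappa)$, so $S(\kappa)\tq P(\kappa)$ by Lemma~\ref{l:sums}(1).
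\end{proof}

\subsection{$\seq(\mathcal{M})$ - Representation, Structure and Independence}

Let $M$ be separable metrizable, and let $M'$ be its set of non-isolated points. For $x\in M'$, the challenges and responses of $\seq(x,M)$ are the infinite sequences converging to $x$, related by having infinite intersection. We take two facts from \cite[Lemmas~4.4 and~4.6]{FG}:
\[\seq(M)\te\sum_{x\in M'}\seq(x,M),\qquad\seq(x,M)\te R(B_n\setminus B_{n+1}),\]
where $(B_n)_n$ is any strictly decreasing local base at $x$.

Write $\|x\|$ for the least size of a neighborhood of $x$. For infinite $\theta$, the points with $\|x\|\le\theta$ are covered by countably many open sets of size at most $\theta$. Hence:
\[(\dagger)\qquad\text{if }\omega\le\theta<|M|\text{, then there are }|M|\text{ points }x\text{ with }\|x\|>\theta.\]

\begin{lem}\label{l:point}
Let $x\in M'$ and $\theta=\|x\|$. Then $P(\theta)\tq\seq(x,M)$, and if $\theta$ is uncountable then $P(\theta)\te\seq(x,M)$.
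\end{lem}
\begin{proof}
Take a strictly decreasing local base with $|B_0|=\theta$, and let $D_n=B_n\setminus B_{n+1}$. Lemma~\ref{l:mono} gives the first claim, and also the second if $|D_n|=\theta$ infinitely often. Suppose instead that $\theta$ is uncountable and $|D_n|<\theta$ for all large $n$. Every tail of $(|D_n|)_n$ has supremum $\theta$, so $\theta$ is $\omega$-singular, and $R(D_n)\tq Q(\theta)$ by Lemma~\ref{l:mono}. Now apply Theorem~\ref{th:PQ}.
\end{proof}

This removes one of the two parameters from the representation in \cite[Theorem~4.10]{FG}.

\begin{thm}[Representation]\label{th:rep}
Let $M$ be separable metrizable, of uncountable size $\kappa$.

(1) If $\cof\kappa>\omega$, then $|M_\kappa|=\kappa$ and $\seq(M)\te\kappa\cdot P(\kappa)$.

(2) If $\kappa$ is $\omega$-singular, then $\seq(M)\te|M_\kappa|\cdot P(\kappa)+S(\kappa)$. Among spaces of this size, $|M_\kappa|$ takes every cardinal value $\lambda\le\kappa$.
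\end{thm}
\begin{proof}
By Lemma~\ref{l:point}, $\seq(M)\te|M_\kappa|\cdot P(\kappa)+\mathbf{L}$, where $\mathbf{L}$ is the sum of the $\seq(x,M)$ over $x\in M'\setminus M_\kappa$. Also $\kappa\cdot P(\kappa)\tq\mathbf{L}$. So $\seq(M)\te\kappa\cdot P(\kappa)$ whenever $|M_\kappa|=\kappa$. As $M\setminus M_\kappa$ is a countable union of sets of size less than $\kappa$, this proves (1). It also proves the formula in (2) when $|M_\kappa|=\kappa$, since $\kappa\cdot P(\kappa)\tq S(\kappa)$.

Suppose $\kappa$ is $\omega$-singular and $|M_\kappa|<\kappa$. The sum $\mathbf{L}$ has at most $\kappa$ terms, each below some $P(\kappa_n)$, so $S(\kappa)\tq\mathbf{L}$ by Lemma~\ref{l:S}. By $(\dagger)$ we can recursively choose disjoint sets $X_n\subseteq M\setminus M_\kappa$, of size $\kappa_n$, such that $\|x\|>\kappa_n$ for $x\in X_n$. Then Lemma~\ref{l:point} gives $\mathbf{L}\tq S(\kappa)$.

For the last assertion, which is also in \cite[Theorem~4.11]{FG}, note that $\kappa\le\cc$. Take $T\subseteq\mathbb{R}$ of size $\lambda$, and sets $Y_n\subseteq\mathbb{R}$ meeting every non-empty open interval in exactly $\kappa_n$ points. The plane set $(T\times\{0\})\cup\bigcup_n(Y_n\times\{2^{-n}\})$ has size $\kappa$, and its set of complete accumulation points is $T\times\{0\}$.
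\end{proof}

We can now give the main result. The comparison of different cardinalities, and the case of uncountable cofinality, are due to Feng and Gartside, and are included to complete the picture.

\begin{thm}[Tukey Structure]\label{th:structure}
The Tukey types of $\seq(M)$, for $M$ uncountable and separable metrizable, are well-ordered. Let $M$ and $N$ be two such spaces. If $|M|<|N|$, then $\seq(M)<_T\seq(N)$. If $|M|=|N|=\kappa=\aleph_\alpha$, there are two cases.

\smallskip
\noindent\textbf{Case $\cof\kappa>\omega$, or $\kappa$ absorbed:} \ $\seq(M)\te\seq(N)\te\kappa\cdot P(\kappa)$.

\smallskip
\noindent\textbf{Case $\kappa$ $\omega$-singular and not absorbed:} \ $\seq(M)\le_T\seq(N)$ if and only if $|M_\kappa|\le|N_\kappa|$. The types of spaces of size $\kappa$ form a chain of order type $\omega+\alpha+1$.
\end{thm}
\begin{proof}
Let $\theta=|M|<|N|$. By Lemma~\ref{l:point} and $(\dagger)$, we have $\seq(N)\tq\theta\cdot P(\theta)\tq\seq(M)$. If also $\seq(M)\tq\seq(N)$, then Lemma~\ref{l:sums}(2) would give $|N'|=|N|$ disjoint non-empty subsets of $M'$, which is impossible.

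Now let $|M|=|N|=\kappa$. If $\cof\kappa>\omega$, apply Theorem~\ref{th:rep}(1). Otherwise Theorem~\ref{th:rep}(2) places both types between $S(\kappa)$ and $\kappa\cdot P(\kappa)$. If $\kappa$ is absorbed these bounds coincide, because $S(\kappa)\te\kappa\cdot S(\kappa)\tq\kappa\cdot P(\kappa)$ by Lemma~\ref{l:S}.

Suppose $\kappa$ is $\omega$-singular and not absorbed. If $|M_\kappa|\le|N_\kappa|$, then $\seq(M)\le_T\seq(N)$ by Theorem~\ref{th:rep}(2). Conversely, if $\seq(M)\le_T\seq(N)$ and $M_\kappa\ne\emptyset$, then
\[|N_\kappa|\cdot P(\kappa)+\sum_n\kappa_n\cdot P(\kappa_n)\tq|M_\kappa|\cdot P(\kappa).\]
Lemma~\ref{l:sums}(2) gives $|M_\kappa|$ disjoint sets of terms on the left, each with sum Tukey above $P(\kappa)$. Since $S(\kappa)\not\tq P(\kappa)$, each of these sets includes one of the $|N_\kappa|$ copies of $P(\kappa)$. Hence $|M_\kappa|\le|N_\kappa|$. So the types at $\kappa$ are ordered like the cardinals $\lambda\le\aleph_\alpha$, which have order type $\omega+\alpha+1$.

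Thus the types at each cardinality are well-ordered, and hence so is the whole collection.
\end{proof}

In particular, Question~4.13 of \cite{FG} has a negative answer at every $\omega$-singular $\kappa$: two parameters $(\lambda,\mu)$ and $(\lambda',\mu')$ from their poset $\Delta$ give the same type whenever $\lambda+\mu=\lambda'+\mu'$.

\begin{cor}\label{c:main}
Below all spaces are uncountable and separable metrizable.

(1) If $\aleph_\omega<\cc$, then the types of spaces of size $\aleph_\omega$ form a chain of order type $\omega+\omega+1$.

(2) Suppose $\cov(\theta)\le\theta^+$ for all infinite $\theta<\cc$, as is the case if $0^\#$ does not exist. Then $\seq(M)\le_T\seq(N)$ if and only if $(|M|,|M_{|M|}|)\le(|N|,|N_{|N|}|)$ in the lexicographic order.

(3) Suppose $\bb\ge\aleph_4$, and $|M|=|N|=\kappa$. Then $\seq(M)\le_T\seq(N)$ if and only if either $|M_\kappa|\le|N_\kappa|$, or $\cov(\theta)\ge\kappa$ for some $\theta<\kappa$.

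(4) It is consistent with $\aleph_{\omega+\omega}<\cc$ that the spaces of size $\aleph_{\omega+\omega}$ have infinitely many types. Relative to a supercompact cardinal, it is also consistent that they have exactly one.
\end{cor}
\begin{proof}
Claims (1) to (3) follow from Theorems~\ref{th:absorbed}, \ref{th:rep} and~\ref{th:structure}. For the remark in (2), if $0^\#$ does not exist then Jensen's covering theorem puts each countable subset of $\theta$ inside a constructible subset of $\theta$ of size at most $\aleph_1$. There are at most $\theta^+$ of these, and $\cov(\aleph_1)=\aleph_1$.

For the first part of (4), add $\aleph_{\omega+\omega+2}$ Cohen reals to a model of GCH, and apply (2). For the second, start from Shelah's model \cite{Sh83}, obtained from a supercompact cardinal, in which $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}=\aleph_{\omega+\omega+2}$. There $2^{\aleph_\omega}=\aleph_\omega^{\aleph_0}=\cov(\aleph_\omega)\cdot\cc$, so $\cov(\aleph_\omega)=\aleph_{\omega+\omega+2}$. Adding $\aleph_{\omega+\omega+2}$ Cohen reals keeps this value, and makes $\cc>\aleph_{\omega+\omega}$. In the extension $\aleph_{\omega+\omega}$ is absorbed, by (S3) and Theorem~\ref{th:absorbed}(2)(b).
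\end{proof}

Theorems~\ref{th:PQ}, \ref{th:rep} and~\ref{th:structure} need no additional hypotheses. However, we have not been able to remove the proviso from Theorem~\ref{th:absorbed}(2).

\begin{qu}
Let $\kappa$ be $\omega$-singular, with $\cov(\theta)\ge\kappa$ for some $\theta<\kappa$. Must $\kappa$ be absorbed?
\end{qu}

In a counterexample $\bb\le\aleph_3$, and $\cov(\theta)=\cov(\kappa,\kappa,\aleph_1,2)$ is a regular cardinal which is not approachable. By (S3), this cardinal is either the successor of a singular cardinal or weakly inaccessible.

\section{The $k$-Structure}\label{s:k}

A space is \emph{Menger} if, from any sequence of open covers, one can choose finitely many members of each so that the chosen sets together cover. Feng and Gartside showed in \cite{FGcc} that a separable metrizable space is Menger exactly when its compact cover relation is not Tukey above $\omom$, taken with the product order. The $k$-structure is in general a larger relation, but the same characterization holds for it.

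\begin{thm}\label{th:menger}
Let $M$ be separable metrizable. Then $\mathbf{k}(M)\tq\omom$ if and only if $M$ is not Menger.
\end{thm}
\begin{proof}
The reverse implication is \cite[Proposition~3.10(1)]{FG}. For the forward implication, let $\psi$ witness $\mathbf{k}(M)\tq\omom$. Each $\psi(f)$ is a non-closed set, so it contains a sequence $S_f$ converging to a point $x_f\notin\psi(f)$. Any compact set containing $x_f$ and a tail of $S_f$ answers $\psi(f)$. Put
\[U_{n,m}=M\setminus\overline{\{x_f:f(n)>m\}}.\]

For fixed $n$ these open sets increase with $m$, and we claim they cover $M$. Suppose $x$ is in none of them. For each $m$ choose $f_m$ such that $f_m(n)>m$ and $x_{f_m}$ is in the open ball of radius $2^{-m}$ about $x$, and let $T_m$ be a tail of $S_{f_m}$ inside that ball. The set $\{x\}\cup\bigcup_m(T_m\cup\{x_{f_m}\})$ is compact, and answers every $\psi(f_m)$. So $\{f_m:m\in\omega\}$ is bounded in $\omom$, contradicting $f_m(n)>m$.

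If $M$ were Menger, there would be a $g\in\omom$ with $M=\bigcup_nU_{n,g(n)}$. But for $f=g+1$ the point $x_f$ lies in no $U_{n,g(n)}$.
\end{proof}

\begin{cor}
If $M$ is separable metrizable, Menger and not $\sigma$-compact, then $\mathbf{k}(M)$ is strictly above $(\omom,\le_\infty)\times\omega$ and incomparable with $\omom$. Such spaces exist in ZFC.
\end{cor}
\begin{proof}
As $M$ is not $\sigma$-compact, neither is $M'$, and the set of points where $M$ fails to be locally compact is not compact. By \cite[Theorems~3.8(4) and~3.7(4)]{FG}, these two facts give $\mathbf{k}(M)\not\le_T(\omom,\le_\infty)\times\omega$ and $\mathbf{k}(M)\tq(\omom,\le_\infty)\times\omega$, respectively. Analytic Menger spaces are $\sigma$-compact, by Hurewicz's theorem, so $M$ is not analytic, and hence $\omom\not\tq\mathbf{k}(M)$ by \cite[Theorem~3.9]{FG}. Theorem~\ref{th:menger} gives $\mathbf{k}(M)\not\tq\omom$. Finally, Fremlin and Miller \cite{FM} proved in ZFC that there is a Menger set of reals which is not $\sigma$-compact.
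\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} U.~Abraham and M.~Magidor, Cardinal arithmetic, in \emph{Handbook of Set Theory}, Springer, 2010, 1149--1227.

\bibitem{vD} E.~K.~van Douwen, The integers and topology, in \emph{Handbook of Set-Theoretic Topology}, North-Holland, 1984, 111--167.

\bibitem{E1} T.~Eisworth, Successors of singular cardinals, in \emph{Handbook of Set Theory}, Springer, 2010, 1229--1350.

\bibitem{E2} T.~Eisworth, Covering numbers and pcf theory, arXiv:2611.17157.

\bibitem{FGcc} Z.~Feng and P.~Gartside, The shape of compact covers, arXiv:2401.00817.

\bibitem{FG} Z.~Feng and P.~Gartside, The shape of generating families, arXiv:2509.05854.

\bibitem{FM} D.~H.~Fremlin and A.~W.~Miller, On some properties of Hurewicz, Menger, and Rothberger, \emph{Fund. Math.} 129 (1988), 17--33.

\bibitem{GG} P.~Gartside and T.~Gilton, The cofinality of generating families, arXiv:2602.02211.

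\bibitem{KMS} M.~Kojman, D.~Milovich and S.~Spadaro, Noetherian type in topological products, \emph{Israel J. Math.} 202 (2014), 195--225.

\bibitem{Sh83} S.~Shelah, The singular cardinals problem: independence results, in \emph{Surveys in Set Theory}, London Math. Soc. Lecture Note Ser. 87, Cambridge University Press, 1983, 116--134.

\bibitem{Sh} S.~Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\end{thebibliography}

\end{document}
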